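\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[unicode]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A note on Makai's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a direct proof of Makai's inequality
$\vol_n(K)\vol_n((K-K)^\circ)\ge(n+1)/n!$ and show that only simplices attain
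the bound. Neither the symmetric Mahler theorem nor an estimate of
Rogers--Shephard type is used. The argument is a one-sided form of the
holomorphic method behind the symmetric Mahler theorem, in which the conformal
map is just $\log(1+\zeta)$. The inequality and its equality case both follow
from one mean value inequality for harmonic functions on a strip.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge1$, and let $K\subset\R^n$ be a convex body, that is, a compact convex
set with interior points. We write $\vol_n$ for Lebesgue measure and
$h_K(\xi)=\max_{u\in K}\langle\xi,u\rangle$ for the support function. The
difference body $D(K)=K-K$ and its polar satisfy
$$h_{D(K)}(\xi)=h_K(\xi)+h_K(-\xi),\qquad
  D(K)^\circ=\{\xi\in\R^n:h_{D(K)}(\xi)\le1\}.$$
In his work on non-separable lattice arrangements, Makai
\cite{Makai,MakaiMartini} conjectured that the affine invariant
$\vol_n(K)\vol_n(D(K)^\circ)$ is smallest for simplices. Lian and Xue
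\cite[Theorem~1.1]{LianXue} recently obtained this statement, and we give a
self-contained proof of it.

\begin{theorem}[Makai's inequality]\label{thm:makai}
For $n\ge1$ and any convex body $K\subset\R^n$,
\begin{equation}\label{eq:makai}
 \vol_n(K)\vol_n(D(K)^\circ)\ge\frac{n+1}{n!},
\end{equation}
and the two sides are equal exactly when $K$ is an $n$-simplex.
\end{theorem}

The planar case is due to Eggleston \cite{Eggleston}, and Aliev
\cite[Theorem~1.2]{Aliev} treated three-dimensional bodies with tetrahedral
symmetry. The deduction of Lian and Xue is short, but it rests on two
substantial results. One is the symmetric Mahler theorem \cite{OpenAI}, applied
to $\conv((K\times\{1\})\cup(-K\times\{-1\}))$. The other is a sharp bound of
Rogers--Shephard type for the volume of this body, together with its equality
case \cite{ArtsteinPutterman,RogersShephard}.

Our proof dispenses with both results, but its scheme is borrowed from
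\cite{OpenAI}. That scheme applies a mass estimate to high powers of an inverse
conformal map, passes to the boundary, and reads the limit as a sum of volumes
of non-overlapping simplices. In \cite{OpenAI} the conformal map is a power
series due to Gross \cite{Gross}, whose univalence, image and boundary
distribution all have to be worked out. We use $\log(1+\zeta)$ instead, for
which the required information is the identity
\begin{equation}\label{eq:log}
 \log(1+e^{2i\theta})=\log(2\cos\theta)+i\theta,\qquad|\theta|<\pi/2.
\end{equation}
The image of the disk under this map is known from the conformal Skorokhod
embedding problem \cite{BoudabraMarkowsky,MarianoPanzo}. Its boundary is a
single graph, whereas the lens of \cite{OpenAI} is bounded by two. As a result
the simplices lie in $K$ itself, and there is no symmetric body whose volume
must be compared with that of $K$.

The second new ingredient is a harmonic weight in the mass estimate. It leads to
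a mean value inequality, Lemma~\ref{lem:mean}, in which the constant function
gives \eqref{eq:makai}. A second test function shows that equality forces a
certain integral to converge, and this happens only for simplices. Besides
standard calculus and convexity, we quote two classical facts, both in the last
section: a convex function on $\R^n$ has a second-order Taylor expansion at
almost every point (Alexandrov; see \cite[Section~6.4]{EvansGariepy}), and a
convex body is the closed convex hull of its exposed points (Straszewicz; see
\cite[Section~1.4]{Schneider}).

\section{A mass estimate}

Put $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$, so that
$dd^c=\frac{i}{2\pi}\partial\bar\partial$ and the Fubini--Study form satisfies
$$\int_{\C^{n+1}}\bigl(dd^c\log(1+|z|^2)\bigr)^{n+1}=1.$$
The following estimate belongs to the theory of Lelong numbers
\cite[Chapter~III]{Demailly}; the case $\rho=1$ is contained in
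\cite[Section~4]{OpenAI}. We include a short proof.

\begin{lemma}\label{lem:mass}
Let $f_1,\ldots,f_N$ be holomorphic on an open set $\Omega\subset\C^{n+1}$
containing $0$. Assume that they vanish at $0$ and that their differentials
$L_1,\ldots,L_N$ at $0$ have no common zero other than $0$. Let $m\ge1$ be an
integer, put $\tau=\sum_j|f_j|^{2m}$, and assume that
$\{z\in\Omega:\tau(z)\le t\}$ is compact for every $t<1$. If $\rho\ge0$ is
smooth on $\Omega$ and $dd^c\rho=0$, then
$$\int_{\{\tau<1\}}\rho\,(dd^c\tau)^{n+1}\ge m^{n+1}\rho(0).$$
\end{lemma}

\begin{proof}
Let $t\in(0,1)$ be a regular value of $\tau$, and let $W=\{\tau\le t\}$. For
$\eps>0$, put
$$\sigma=\frac{\eps^{2m}+\tau}{\eps^{2m}+t},\qquad \chi=\sigma-1-\log\sigma.$$
Then $(dd^c\sigma)^{n+1}-(dd^c\log\sigma)^{n+1}=dd^c\chi\wedge\Theta$ for a
closed $(n,n)$-form $\Theta$. Since $dd^c\rho=0$,
$$\rho\,dd^c\chi\wedge\Theta
 =d\bigl((\rho\,d^c\chi-\chi\,d^c\rho)\wedge\Theta\bigr).$$
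Both $\chi$ and $d\chi$ vanish at the points of $\partial W$, so Stokes' theorem
gives
$$(\eps^{2m}+t)^{-n-1}\int_W\rho\,(dd^c\tau)^{n+1}
 =\int_W\rho\,\bigl(dd^c\log(\eps^{2m}+\tau)\bigr)^{n+1}.$$
The integrand on the right is nonnegative, because the logarithm of a sum of
squared moduli of holomorphic functions is plurisubharmonic. In that integral
replace $z$ by $\eps z$, and let $\eps\to0$. The functions
$\eps^{-1}f_j(\eps z)$ converge to $L_j(z)$ with all derivatives, so Fatou's
lemma yields
$$t^{-n-1}\int_W\rho\,(dd^c\tau)^{n+1}
 \ge\rho(0)\int_{\C^{n+1}}
 \Bigl(dd^c\log\Bigl(1+\sum_j|L_j|^{2m}\Bigr)\Bigr)^{n+1}.$$
By the assumption on the $L_j$, the function
$\log(1+\sum_j|L_j|^{2m})-m\log(1+|z|^2)$ extends smoothly to $\C P^{n+1}$.
Stokes' theorem on $\C P^{n+1}$ therefore shows that the last integral is
$m^{n+1}$. By Sard's theorem, we may let $t\to1$.
\end{proof}

\section{From the mass estimate to Makai}

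Let $\A$ be the space of affine functions $y(u)=\langle\xi,u\rangle+t$ on
$\R^n$, with Lebesgue measure $dy=d\xi\,dt$. Put
$$B(K)=\{y\in\A:|y|<\pi/2\text{ on }K\},\qquad
 d\mu_K=\frac{n!}{\pi^{n+1}}\,dv\,dy\quad\text{on }K\times B(K).$$
For fixed $\xi$, the values of $t$ with $y\in B(K)$ form an interval of length
$(\pi-h_{D(K)}(\xi))_+$. Thus, as in \cite[Lemma~2.1]{LianXue},
$$\vol_{n+1}(B(K))=\int_0^\pi\vol_n(rD(K)^\circ)\,dr
 =\frac{\pi^{n+1}}{n+1}\vol_n(D(K)^\circ),$$
and
\begin{equation}\label{eq:total}
 \mu_K(K\times B(K))=\frac{n!}{n+1}\vol_n(K)\vol_n(D(K)^\circ).
\end{equation}
We have to show that this total mass is at least one.

Given $y\in B(K)$, call $x\in\A$ a \emph{minorant} if $x\le\log(2\cos y)$ on
$K$. For $v\in\interior K$, the minorants with $x(v)\ge-C$ form a compact set,
so $x(v)$ has a maximum $\psi_y(v)$ over all minorants. The function $\psi_y$ is
convex, and every maximizer supports it at $v$. Hence the maximizer is unique
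for almost every $v$, and we denote it by $x_{v,y}$. It is measurable in
$(v,y)$, because $\psi_y(v)$ is jointly continuous.

\begin{lemma}\label{lem:mean}
Let $K\subset\R^n$ be a convex body and $a\in K$. Every bounded harmonic
function $\varphi\ge0$ on the strip $|\im w|<\pi/2$ satisfies
\begin{equation}\label{eq:mean}
 \int\varphi\bigl(x_{v,y}(a)+iy(a)\bigr)\,d\mu_K(v,y)\ge\varphi(0).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $K$ is a polytope with vertices $v_1,\ldots,v_N$. The
principal branch of $\log(1+\zeta)$ maps the unit disk onto
$$G=\{w\in\C:|\im w|<\pi/2,\ \re w<\log(2\cos\im w)\},$$
with inverse $e^w-1$. Identify the complex affine functions $z=x+iy$, where
$x,y\in\A$, with $\C^{n+1}$, and put
$$\Omega=\{z:z(v_j)\in G\text{ for all }j\},\qquad
 f_j(z)=e^{z(v_j)}-1,\qquad\rho(z)=\varphi(z(a)).$$
Lemma~\ref{lem:mass} applies for every $m$. Indeed, $L_j(z)=z(v_j)$, and
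$\tau\le t<1$ confines each $z(v_j)$ to a compact subset of $G$.

Since $\log\cos$ is concave, all $z(v_j)$ lie in $\overline G$ if and only if
$y\in B(K)$ and $x$ is a minorant for $y$. Let $R(z)=\varphi(z(a))$ on this
closed set, and let $R=0$ elsewhere. Then $R$ is bounded and upper
semicontinuous.

Let $I$ range over the $(n+1)$-element sets of indices for which
$\Delta_I=\conv\{v_j:j\in I\}$ is an $n$-simplex. Each $dd^c|f_j|^{2m}$ is a
multiple of $dL_j\wedge d\overline{L_j}$, so
$$(dd^c\tau)^{n+1}=(n+1)!\sum_I\bigwedge_{j\in I}dd^c|f_j|^{2m}.$$
In the term indexed by $I$, use the $f_j$, $j\in I$, as coordinates, and write
$$f_j=s_j^{1/(2m)}e^{2i\theta_j},\qquad
 dd^c|f_j|^{2m}=\frac m\pi\,ds_j\wedge d\theta_j.$$
Here $\theta$ lies in the cube $Q=(-\pi/2,\pi/2)^{n+1}$. On $\{\tau<1\}$, the
point $s$ lies in the simplex $\Sigma=\{s\ge0:\sum_js_j<1\}$, whose volume is
$1/(n+1)!$. After division by $m^{n+1}$, Lemma~\ref{lem:mass} gives
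$$\varphi(0)\le\frac{(n+1)!}{\pi^{n+1}}\sum_I
 \int_\Sigma\int_QR(z_{I,m}(s,\theta))\,d\theta\,ds,$$
where $z_{I,m}(s,\theta)$ is the affine function with the values
$\log(1+s_j^{1/(2m)}e^{2i\theta_j})$ at $v_j$, $j\in I$.

Let $m\to\infty$. By \eqref{eq:log}, $z_{I,m}(s,\theta)$ converges almost
everywhere to $x_{I,y}+iy$, where $y,x_{I,y}\in\A$ are determined by
$$y(v_j)=\theta_j,\qquad x_{I,y}(v_j)=\log(2\cos y(v_j))\qquad(j\in I).$$
We apply the reverse Fatou lemma to the bounded upper semicontinuous function
$R$, and substitute $d\theta=n!\vol_n(\Delta_I)\,dy$. This gives
\begin{equation}\label{eq:simplices}
 \varphi(0)\le\frac{n!}{\pi^{n+1}}\int_{B(K)}\sum_{I\in\mathcal T(y)}
 \vol_n(\Delta_I)\,\varphi\bigl(x_{I,y}(a)+iy(a)\bigr)\,dy,
\end{equation}
where $\mathcal T(y)$ consists of those $I$ for which $x_{I,y}$ is a minorant.

For almost every $y\in B(K)$, the functions $x_{I,y}$ are pairwise distinct. To
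see this, let $I\ne J$, and fix a nontrivial affine dependence $(c_j)$ among the
points $v_j$, $j\in I\cup J$. If $x_{I,y}=x_{J,y}$, then
$$\sum_jc_j\log\bigl(2\cos(\langle\xi,v_j\rangle+t)\bigr)=0.$$
For almost every $\xi$, the numbers $\langle\xi,v_j\rangle$ are distinct modulo
$\pi$. The $t$-derivative of the left side is then a combination of tangents
with distinct poles, so it does not vanish identically. By analyticity, the
equation has only isolated solutions $t$.

Let $I\in\mathcal T(y)$. Every minorant is at most $x_{I,y}$ at the vertices of
$\Delta_I$, so $x_{I,y}$ is the unique maximizer at each
$v\in\interior\Delta_I$. For almost every $y$, the simplices $\Delta_I$,
$I\in\mathcal T(y)$, therefore have disjoint interiors, and the sum in
\eqref{eq:simplices} is at most $\int_K\varphi(x_{v,y}(a)+iy(a))\,dv$. This
proves \eqref{eq:mean} for polytopes.

For general $K$, take polytopes $K_k$ decreasing to $K$. Then $B(K_k)$ increases
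to $B(K)$. For almost every $(v,y)\in K\times B(K)$, the maximizer $x_k$
belonging to $K_k$ is defined for large $k$, and it is a minorant on $K$.
Conversely, for each $\eps>0$, the function $x_{v,y}-\eps$ is a minorant on
$K_k$ for large $k$. Hence $x_k(v)\to x_{v,y}(v)$, and compactness and
uniqueness give $x_k\to x_{v,y}$. Since $\vol_n(K_k\setminus K)\to0$, bounded
convergence carries \eqref{eq:mean} from $K_k$ to $K$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:makai}]
Take $\varphi=1$ in Lemma~\ref{lem:mean} and use \eqref{eq:total}.
\end{proof}

If $K$ is a simplex, evaluation at its vertices maps $B(K)$ onto the cube $Q$
with Jacobian $n!\vol_n(K)$. Thus $\mu_K$ has total mass one, and simplices
attain the bound.

\section{The equality case}

As in \cite{OpenAI}, we study equality by approaching an end of the planar
domain. Here it is enough to detect a divergent integral.

For $a\in K$, let $E_a$ be the set of pairs $(\xi,v)\in\R^n\times\interior K$
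with the following two properties. The functional $\langle\xi,\cdot\rangle$ is
maximized on $K$ at a single point $p\ne a$; and if $[p,q]$ is the chord of $K$
through $v$, then
\begin{equation}\label{eq:chord}
 q+s(a-p)\in K\quad\text{for some }s>0.
\end{equation}

\begin{lemma}\label{lem:null}
If $K$ gives equality in \eqref{eq:makai}, then $E_a$ has measure zero for every
$a\in K$.
\end{lemma}

\begin{proof}
By \eqref{eq:total}, $\mu_K$ is a probability measure. Since $\re e^w>0$ on the
strip, the harmonic function
$$\varphi(w)=\re\frac{e^w}{e^w+\eps}=1-\eps\re\frac1{e^w+\eps},\qquad\eps>0,$$
takes its values in $(0,1)$ there. For $w=x_{v,y}(a)+iy(a)$,
Lemma~\ref{lem:mean} gives $\int\re(e^w+\eps)^{-1}\,d\mu_K\le1/(1+\eps)$. Letting
$\eps\to0$, we obtain from Fatou's lemma
\begin{equation}\label{eq:finite}
 \int e^{-x_{v,y}(a)}\cos y(a)\,d\mu_K\le1.
\end{equation}
We show that the integral over $t$ in \eqref{eq:finite} diverges for almost
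every $(\xi,v)\in E_a$ with $h_{D(K)}(\xi)<\pi/2$. This suffices, because $E_a$
is invariant under positive scaling of $\xi$.

Put $g(u)=\langle\xi,p-u\rangle$, so that $0\le g<\pi/2$ on $K$. By Alexandrov's
theorem and the Lipschitz continuity of $h_K$, we may assume that there is $M>0$
with
$$h_K(\xi+\eta)\le h_K(\xi)+\langle\eta,p\rangle+M|\eta|^2\qquad(\eta\in\R^n).$$
For $u\in K$, the left side is at least $\langle\xi+\eta,u\rangle$, and the
choice $\eta=(u-p)/(2M)$ gives
\begin{equation}\label{eq:growth}
 g(u)\ge|u-p|^2/(4M).
\end{equation}
Parametrize $t$ by writing $y=\pi/2-\delta-g$. For small $\delta>0$, we have
$y\in B(K)$ and
$$\delta+g\le2\cos y\le2(\delta+g)\quad\text{on }K.$$
Below, $C$ denotes constants that do not depend on $\delta$.

A supporting hyperplane at $q$ misses $v$, and hence $p$. So there is
$\ell\in\A$ with $\ell\ge0$ on $K$, $\ell(q)=0$ and $\ell(p)=1$. At points of
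$K$ where $\ell\ge1$, we have $\log(\delta+g)\ge\ell\log\delta$. Where $\ell<1$,
\eqref{eq:growth} gives $1-\ell\le C\sqrt g$, and so
$$\log(\delta+g)\ge\ell\log\delta+(1-\ell)\log g\ge\ell\log\delta-C.$$
Thus $\ell\log\delta-C$ is a minorant. Write $v=\lambda p+(1-\lambda)q$ with
$0<\lambda<1$. The maximizer $x=x_{v,y}$ satisfies
$$\lambda x(p)+(1-\lambda)x(q)=x(v)\ge\lambda\log\delta-C,\qquad
 x(p)\le\log(2\delta),$$
and therefore $x(q)\ge-C$. By \eqref{eq:chord},
$x(q)+s(x(a)-x(p))\le\log2$, whence $x(a)\le\log\delta+C$. Since
$\cos y(a)\ge g(a)/2>0$, the integrand in \eqref{eq:finite} is at least a
positive multiple of $1/\delta$, which is not integrable at $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:makai}]
It remains to show that a body $K$ giving equality in \eqref{eq:makai} is a
simplex. Let $q\in\partial K$ be regular, meaning that $K$ has only one
supporting hyperplane at $q$. Write this hyperplane as $\{\ell=0\}$, with
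$\ell\in\A$ and $\ell\ge0$ on $K$. We claim that
\begin{equation}\label{eq:levels}
 \ell(p)\in\{0,\max\nolimits_K\ell\}\quad\text{for every exposed point }p.
\end{equation}
Otherwise $0<\ell(p)<\ell(a)$ for some $a\in K$. The tangent cone at $q$ is a
half-space, so $v=(p+q)/2$ and $q+s(a-p)$ are interior points of $K$ for small
$s>0$. Let $\xi$ expose $p$. A small change of $(\xi,v)$ moves the maximizing
points of $\langle\xi,\cdot\rangle$, and the other endpoint of the chord, only
slightly. Also, the maximizing point is unique for almost every $\xi$. Hence
almost every pair near $(\xi,v)$ belongs to $E_a$, contrary to
Lemma~\ref{lem:null}.

The normals at regular points span $\R^n$. Indeed, the gauge of $K$ about an
interior point is Lipschitz, and its gradient is almost everywhere such a
normal. If these normals did not span, the gauge would be constant along a line.
Applying \eqref{eq:levels} at $n$ regular points with independent normals, we
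see that $K$ has at most $2^n$ exposed points. By Straszewicz's theorem, $K$ is
a polytope.

Suppose that a facet $F$ misses two distinct vertices $p$ and $a$. By
\eqref{eq:levels}, $a-p$ is parallel to $F$. Let $\xi$ be interior to the normal
cone at $p$, and let $v$ be interior to $\conv(F\cup\{p\})$. The chord from $p$
through $v$ ends in the relative interior of $F$, so \eqref{eq:chord} holds.
This again contradicts Lemma~\ref{lem:null}. Hence every facet misses exactly
one vertex. Each vertex is missed by some facet, and so lies outside the affine
hull of the other vertices. Therefore $K$ is a simplex.
\end{proof}

\begin{remark}
The bounds for general convex bodies in
\cite[Corollaries~3.1, 3.2, 4.1 and~5.1(3)]{LianXue} depend on Mahler's
inequalities only through \eqref{eq:makai}, so they are now independent of those
inequalities. They include the sharp lower bound $(n+1)/(2^nn!)$ for the density
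of a non-separable lattice arrangement. The one-sided argument does not give the
sharper bounds stated there for symmetric bodies.
\end{remark}

\end{document}
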